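\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry,float,lmodern}
\usepackage[authoryear]{natbib}
\usepackage{algorithm,algorithmic}
\usepackage{caption}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bb}{\bm{\beta}}
\newcommand{\bw}{\bm{\omega}}
\newcommand{\bk}{\bm{\kappa}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bmu}{\bm{\mu}}

\title{A short proof of geometric ergodicity of the P\'olya-Gamma Gibbs sampler for logistic regression with a flat prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian logistic regression is commonly fitted with the P\'olya-Gamma
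Gibbs sampler of \citet{polson2013}. \citet{wang2018} showed that, under
a flat prior, this sampler is geometrically ergodic whenever the posterior
is proper, so that its sample averages obey central limit theorems. We give
a short and elementary proof of their theorem with no additional
assumption. The drift condition follows from the arithmetic-geometric mean
inequality and the mean of a normal quadratic form, and its constants are
explicit. No matrix inequality or special function is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\by=(y_1,\dots,y_n)^T$ be a vector of binary responses, and let $\bX$
be the $n\times p$ matrix whose rows $\bx_1^T,\dots,\bx_n^T$ hold the
covariates. In logistic regression the responses are independent, and the
$i$th equals one with probability $F(\bx_i^T\bb)$, where
$F(z)=e^z/(1+e^z)$ and $\bb\in\mathbb{R}^p$ is unknown. Put
$\kappa_i=y_i-1/2$ and $\bk=(\kappa_1,\dots,\kappa_n)^T$. The likelihood
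can then be written as
\begin{equation}
\label{eq:lik}
L(\bb|\by)=\prod_{i=1}^nF(2\kappa_i\bx_i^T\bb)
=\prod_{i=1}^n\frac{\exp(\kappa_i\bx_i^T\bb)}{2\cosh(\bx_i^T\bb/2)} .
\end{equation}
A flat prior on $\bb$ gives the posterior density
\begin{equation}
\label{eq:post}
\pi(\bb|\by)=\frac{L(\bb|\by)}{c(\by)},\qquad
c(\by)=\int_{\mathbb{R}^p}L(\bb|\by)\,d\bb .
\end{equation}
The posterior is called proper when $c(\by)<\infty$, and this is our only
assumption. \citet{chen2001} characterize the data sets for which it holds.

Expectations under \eqref{eq:post} are usually estimated by Markov chain
Monte Carlo. \citet{polson2013}, abbreviated PS\&W below, introduced a data
augmentation (DA) algorithm for this purpose, a logistic counterpart of the
probit sampler of \citet{albert1993}. Its latent variables
$\bw=(\omega_1,\dots,\omega_n)^T$ lie in $\mathbb{R}_+^n=(0,\infty)^n$ and
have the P\'olya-Gamma (PG) distributions recalled in
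Section~\ref{sec:sampler}. From the current value $\bb'$, the algorithm
proceeds as follows.

\begin{algorithm}[H]
\caption*{\textbf{One iteration of PS\&W's algorithm}}
\begin{algorithmic}[1]
\STATE Generate independent $\omega_i\sim\mathrm{PG}(1,|\bx_i^T\bb'|)$ for $i=1,\dots,n$.
\STATE Set $\bQ=\sum_{i=1}^n\omega_i\bx_i\bx_i^T$ and generate $\bb\sim N(\bQ^{-1}\bX^T\bk,\bQ^{-1})$.
\end{algorithmic}
\end{algorithm}

Standard errors for the resulting estimates rest on a central limit theorem
(CLT), and the usual route to a CLT is \emph{geometric ergodicity}
\citep{roberts1997}. Under a normal prior, \citet{choi2013} proved that the
chain is uniformly ergodic, \citet{brown2026} strengthened this by a drift
and minorization argument, and \citet{lee2024} bounded the mixing time using
conductance and isoperimetry. Under a flat prior, \citet{choi2017} obtained
the trace-class property for one-way analysis of variance designs.
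\citet{wang2018} then proved geometric ergodicity for every design that
gives a proper posterior, and \citet{rao2021} treated logistic mixed models.

The argument of \citet{wang2018} uses a three-term drift function of $\bw$
with two constants to be tuned, and a verification of the Feller property.
Most of its length lies in two lemmas. One bounds negative moments of the
PG distribution through Bessel and Lerch functions. The other bounds a
quadratic form uniformly in $\bw$ by studying limits of projection matrices.
Here we prove the same theorem by a direct calculation with
\begin{equation}
\label{eq:V}
V(\bb)=\sum_{i=1}^n|\bx_i^T\bb| .
\end{equation}
The main point is that the mean and covariance of the normal draw need not
be bounded at all. The inequality $|z|\le wz^2+1/(4w)$ compares $V$ with
$\bb^T\bQ\bb-\bk^T\bX\bb$, whose conditional expectation is exactly $p$ for
every $\bw$. This removes the matrix lemma. Only one PG moment is then
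required, and it reduces to an elementary integral.

Several ingredients are borrowed. The sum \eqref{eq:V} is an intermediate
quantity in \citet{wang2018}, and our Lemma~\ref{lem:inv} is a case of their
moment bound, with an explicit constant and a different proof.
\citet{rao2021} apply their drift argument to the coefficient chain, as we
recall with the same sum as one term of the drift function. The quadratic
bound on $|z|$ is familiar from iteratively reweighted least squares
\citep[see][]{hunter2000}, and our minorization is of the same kind as that
of \citet{brown2026}. What we contribute is the derivation of the drift
inequality.

Section~\ref{sec:sampler} sets out the conditional distributions of the
sampler. The theorem is stated and proved in Section~\ref{sec:ge}, and
Section~\ref{sec:summary} summarizes. The two short lemmas used in the proof
are established in the appendix.

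\section{The P\'olya-Gamma Gibbs sampler}
\label{sec:sampler}

Write $f(\cdot|b)$ for the density of $\mathrm{PG}(1,b)$, $b\ge0$. As
defined by PS\&W, these densities on $(0,\infty)$ satisfy
\begin{equation}
\label{eq:pg}
f(w|b)=\cosh(b/2)\,e^{-b^2w/2}f(w|0),\qquad
\int_0^\infty e^{-b^2w/2}f(w|0)\,dw=\frac{1}{\cosh(b/2)} .
\end{equation}
The second identity just says that $f(\cdot|b)$ integrates to one. We use
nothing else about the PG family.

The augmented posterior density is
$\pi(\bb,\bw|\by)=\pi(\bb|\by)\,\pi(\bw|\bb,\by)$, where
\begin{equation}
\label{eq:condw}
\pi(\bw|\bb,\by)=\prod_{i=1}^nf\big(\omega_i\,\big|\,|\bx_i^T\bb|\big).
\end{equation}
The hyperbolic cosines in \eqref{eq:lik} and \eqref{eq:pg} cancel, which
leaves
\[
\pi(\bb,\bw|\by)\propto
\exp\Big(\bk^T\bX\bb-\tfrac12\bb^T\bQ\bb\Big)\prod_{i=1}^nf(\omega_i|0),
\qquad \bQ=\sum_{i=1}^n\omega_i\bx_i\bx_i^T .
\]
By Lemma~\ref{lem:proper} in \ref{app:proper}, $\bX$ has rank $p$. Hence
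$\bQ$ is positive definite for every $\bw\in\mathbb{R}_+^n$, and
\begin{equation}
\label{eq:condb}
\bb\,|\,\bw,\by\sim N(\bmu,\bQ^{-1}),\qquad \bQ\bmu=\bX^T\bk .
\end{equation}
So PS\&W's algorithm is the Gibbs sampler that alternates between
\eqref{eq:condw} and \eqref{eq:condb}.

\section{Geometric ergodicity of the sampler}
\label{sec:ge}

The successive values of $\bb$ form a Markov chain $\bm{\Phi}$, and those of
$\bw$ form a Markov chain $\bm{\Psi}$. Their transition functions are,
respectively,
\begin{align*}
P(\bb',B)&=\int_B\int_{\mathbb{R}_+^n}\pi(\bb|\bw,\by)\,\pi(\bw|\bb',\by)\,d\bw\,d\bb,\\
K(\bw',A)&=\int_A\int_{\mathbb{R}^p}\pi(\bw|\bb,\by)\,\pi(\bb|\bw',\by)\,d\bb\,d\bw .
\end{align*}
Each is reversible with respect to the corresponding marginal of
$\pi(\bb,\bw|\by)$. Denote the $\bw$-marginal distribution by
$\Pi(\cdot|\by)$. The chain $\bm{\Psi}$ is geometrically ergodic if, for
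some $t\in(0,1)$ and some finite function $H$,
\begin{equation}
\label{eq:ge}
\sup_A\big|K^m(\bw,A)-\Pi(A|\by)\big|\le H(\bw)\,t^m
\qquad\text{for all }\bw\in\mathbb{R}_+^n\text{ and }m\ge1,
\end{equation}
where $A$ ranges over Borel sets. The definition for $\bm{\Phi}$ is
analogous.

We use one general result, the drift and minorization theorem. The version
below is Theorem~1.2 of \citet{hairer2011}, restricted to bounded
functions. We write $Pg(x)=\int g(x')P(x,dx')$.

\begin{proposition}
\label{prop:harris}
Let $P$ be a Markov transition function with invariant probability measure
$\pi$, and let $V$ be a measurable function with values in $[0,\infty)$.
Suppose that
\begin{enumerate}
\item $PV\le\rho V+L_0$ for some $\rho\in(0,1)$ and $L_0\in[0,\infty)$;
\item for some $R>2L_0/(1-\rho)$ there are $\varepsilon\in(0,1)$ and a
probability measure $\nu$ such that $P(x,\cdot)\ge\varepsilon\nu(\cdot)$
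whenever $V(x)\le R$.
\end{enumerate}
Then there are $C<\infty$ and $t\in(0,1)$ such that, for all $x$, all
$m\ge0$ and all measurable $g$ with values in $[0,1]$,
\begin{equation}
\label{eq:harris}
\Big|P^mg(x)-\int g\,d\pi\Big|\le C\,\{1+V(x)\}\,t^m .
\end{equation}
\end{proposition}

We can now state and prove the theorem of \citet{wang2018}.

\begin{theorem}
\label{thm:main}
Suppose that $c(\by)<\infty$. Then $\bm{\Psi}$ and $\bm{\Phi}$ are both
geometrically ergodic.
\end{theorem}

\begin{remark}
Since $\bm{\Phi}$ is reversible, it follows from \citet{roberts1997} that
the sample averages of $h(\bb)$ satisfy a CLT whenever
$E[h(\bb)^2|\by]<\infty$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:harris} to $\bm{\Phi}$, with $V$ as in
\eqref{eq:V}.

\medskip\noindent\emph{Drift.}
Fix $\bw\in\mathbb{R}_+^n$. Lemma~\ref{lem:proper} in \ref{app:proper} gives
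a constant $\delta>0$, depending only on the data, such that
$2\bk^T\bX\bb\le(1-\delta)V(\bb)$ for all $\bb$. Summing the inequalities
$|\bx_i^T\bb|\le\omega_i(\bx_i^T\bb)^2+1/(4\omega_i)$ over $i$, we get
\[
(1+\delta)V(\bb)\le2V(\bb)-2\bk^T\bX\bb
\le2\big(\bb^T\bQ\bb-\bk^T\bX\bb\big)+\frac12\sum_{i=1}^n\frac1{\omega_i}.
\]
Under \eqref{eq:condb}, the expectation of $\bb^T\bQ\bb$ is
$p+\bmu^T\bQ\bmu$, and that of $\bk^T\bX\bb$ is $\bmu^T\bQ\bmu$. Therefore
\begin{equation}
\label{eq:half}
(1+\delta)\,E[V(\bb)|\bw,\by]\le2p+\frac12\sum_{i=1}^n\frac1{\omega_i}.
\end{equation}
Now average over $\bw\sim\pi(\cdot|\bb',\by)$. By Lemma~\ref{lem:inv} in
\ref{app:pg}, the expectation of $1/\omega_i$ is at most
$2|\bx_i^T\bb'|+8$, so
\begin{equation}
\label{eq:drift}
PV(\bb')\le\frac{V(\bb')+4n+2p}{1+\delta}.
\end{equation}
This is the first condition of Proposition~\ref{prop:harris}.

\medskip\noindent\emph{Minorization.}
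Take any $R>0$. For $0\le b\le R$, \eqref{eq:pg} gives
\[
f(w|b)\ge e^{-R^2w/2}f(w|0)=\frac{f(w|R)}{\cosh(R/2)} .
\]
If $V(\bb')\le R$, then every $|\bx_i^T\bb'|$ is at most $R$. Hence
$\pi(\bw|\bb',\by)\ge\varepsilon\prod_if(\omega_i|R)$ with
$\varepsilon=\{\cosh(R/2)\}^{-n}$. It follows that
$P(\bb',\cdot)\ge\varepsilon\nu(\cdot)$, where $\nu$ is the law of a draw
from \eqref{eq:condb} when the $\omega_i$ are independent
$\mathrm{PG}(1,R)$. As $R$ is arbitrary, the second condition holds too.
Thus \eqref{eq:harris} holds, and $\bm{\Phi}$ is geometrically ergodic.

\medskip\noindent\emph{The chain $\bm{\Psi}$.}
For a Borel set $A$, let $g(\bb)=\int_A\pi(\bw|\bb,\by)\,d\bw\in[0,1]$. A run
of $m$ steps of $\bm{\Psi}$ consists of a draw of $\bb$, then $m-1$ steps of
$\bm{\Phi}$, then a draw of $\bw$. Thus
\[
K^m(\bw,A)=E\big[P^{m-1}g(\bb)\,\big|\,\bw,\by\big],\qquad
\Pi(A|\by)=\int_{\mathbb{R}^p}g(\bb)\,\pi(\bb|\by)\,d\bb .
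\]
By \eqref{eq:harris}, these differ by at most
$Ct^{m-1}\{1+E[V(\bb)|\bw,\by]\}$. By \eqref{eq:half}, this proves
\eqref{eq:ge} with
$H(\bw)=(C/t)\big(1+2p+\frac12\sum_i1/\omega_i\big)$.
\end{proof}

\section{Summary}
\label{sec:summary}

We have given an elementary proof of the theorem of \citet{wang2018}, valid
for every starting point and every data set with a proper posterior. Each
assumption has a single role in the drift inequality \eqref{eq:drift}. The
normal draw contributes the constant $2p$, the PG draw contributes
$V(\bb')+4n$, and propriety supplies the factor $1/(1+\delta)$. Since the
drift and minorization constants are explicit, Theorem~1.3 of
\citet{hairer2011} yields an explicit value of $t$. That value is very
conservative, because $\varepsilon$ is exponentially small in $n$. Bounds
with a useful dependence on $n$ and $p$ call for other methods, such as
those of \citet{lee2024}.

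\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{A consequence of posterior propriety}
\label{app:proper}

The first lemma expresses the familiar fact that a proper posterior rules
out separation of the data \citep{albert1984,chen2001}.

\begin{lemma}
\label{lem:proper}
If $c(\by)<\infty$, then $\bX$ has rank $p$, and there is $\delta>0$ such
that $2\bk^T\bX\bb\le(1-\delta)V(\bb)$ for all $\bb\in\mathbb{R}^p$.
\end{lemma}

\begin{proof}
Let $D(\bu)=V(\bu)-2\bk^T\bX\bu=\sum_i\big(|\bx_i^T\bu|-2\kappa_i\bx_i^T\bu\big)$.
Every term is nonnegative, since $2\kappa_i=\pm1$. Suppose $D(\bu)=0$ for a
unit vector $\bu$. Then $\kappa_i\bx_i^T\bu\ge0$ for all $i$, and as $F$ is
increasing, \eqref{eq:lik} gives $L(\bb+\bu|\by)\ge L(\bb|\by)$ for all
$\bb$. The integrals of $L$ over the disjoint slabs
$\{\bb:j\le\bu^T\bb<j+1\}$, $j=0,1,\dots$, are then positive and
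nondecreasing in $j$, which contradicts $c(\by)<\infty$.

So $D>0$ on the unit sphere. In particular $\bX\bu\ne\bm{0}$ there, so $\bX$
has rank $p$ and $V>0$ on the sphere. The continuous function $D/V$ has a
positive minimum $\delta$ on the sphere, and $D\ge\delta V$ everywhere by
homogeneity.
\end{proof}

\begin{remark}
A value of $\delta$ can be read off from the criterion of \citet{chen2001},
by which propriety provides $e_1,\dots,e_n>0$ with
$\sum_ie_i\kappa_i\bx_i=\bm{0}$. Scale these numbers so that $\max_ie_i=1$.
Then $2\bk^T\bX\bb=\sum_i(1-e_i)\,2\kappa_i\bx_i^T\bb$, so $\delta=\min_ie_i$
will do. The proof of Theorem~\ref{thm:main} does not use this.
\end{remark}

\subsection{An inverse moment of the P\'olya-Gamma distribution}
\label{app:pg}

We use the standard device of integrating a Laplace transform to obtain a
negative moment \citep{cressie1981}.

\begin{lemma}
\label{lem:inv}
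For $b\ge0$ and $W\sim\mathrm{PG}(1,b)$, we have $E(1/W)\le2b+8$.
\end{lemma}

\begin{proof}
For $w>0$ we have $w^{-1}e^{-b^2w/2}=\int_b^\infty u\,e^{-u^2w/2}\,du$. By
Tonelli's theorem and \eqref{eq:pg},
\[
E(1/W)=\cosh(b/2)\int_b^\infty\frac{u\,du}{\cosh(u/2)}
\le2\cosh(b/2)\int_b^\infty u\,e^{-u/2}\,du=(1+e^{-b})(2b+4).
\]
Finally, $e^{-b}(2b+4)\le4$, because $1+b/2\le e^b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Albert and Anderson(1984)]{albert1984}
Albert, A. and Anderson, J.~A. (1984).
On the existence of maximum likelihood estimates in logistic regression models.
\emph{Biometrika}, 71:1--10.

\bibitem[Albert and Chib(1993)]{albert1993}
Albert, J.~H. and Chib, S. (1993).
Bayesian analysis of binary and polychotomous response data.
\emph{Journal of the American Statistical Association}, 88:669--679.

\bibitem[Brown and Khare(2026)]{brown2026}
Brown, A. and Khare, K. (2026).
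Hyper-V uniform ergodicity of Markov chains.
arXiv:2608.12738.

\bibitem[Chen and Shao(2001)]{chen2001}
Chen, M.-H. and Shao, Q.-M. (2001).
Propriety of posterior distribution for dichotomous quantal response models.
\emph{Proceedings of the American Mathematical Society}, 129:293--302.

\bibitem[Choi and Hobert(2013)]{choi2013}
Choi, H.~M. and Hobert, J.~P. (2013).
The Polya-Gamma Gibbs sampler for Bayesian logistic regression is uniformly ergodic.
\emph{Electronic Journal of Statistics}, 7:2054--2064.

\bibitem[Choi and Rom\'an(2017)]{choi2017}
Choi, H.~M. and Rom\'an, J.~C. (2017).
Analysis of Polya-Gamma Gibbs sampler for Bayesian logistic analysis of variance.
\emph{Electronic Journal of Statistics}, 11:326--337.

\bibitem[Cressie et~al.(1981)]{cressie1981}
Cressie, N., Davis, A.~S., Folks, J.~L., and Policello, G.~E. (1981).
The moment-generating function and negative integer moments.
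\emph{The American Statistician}, 35:148--150.

\bibitem[Hairer and Mattingly(2011)]{hairer2011}
Hairer, M. and Mattingly, J.~C. (2011).
Yet another look at Harris' ergodic theorem for Markov chains.
In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI},
Progress in Probability 63, pages 109--117. Birkh\"auser. arXiv:0810.2777.

\bibitem[Hunter and Lange(2000)]{hunter2000}
Hunter, D.~R. and Lange, K. (2000).
Quantile regression via an MM algorithm.
\emph{Journal of Computational and Graphical Statistics}, 9:60--77.

\bibitem[Lee and Zhang(2024)]{lee2024}
Lee, H. and Zhang, K. (2024).
Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression.
arXiv:2412.07999.

\bibitem[Polson et~al.(2013)]{polson2013}
Polson, N.~G., Scott, J.~G., and Windle, J. (2013).
Bayesian inference for logistic models using P\'olya-Gamma latent variables.
\emph{Journal of the American Statistical Association}, 108:1339--1349.

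\bibitem[Rao and Roy(2021)]{rao2021}
Rao, Y. and Roy, V. (2021).
Block Gibbs samplers for logistic mixed models: convergence properties and a comparison with full Gibbs samplers.
arXiv:2101.03849.

\bibitem[Roberts and Rosenthal(1997)]{roberts1997}
Roberts, G.~O. and Rosenthal, J.~S. (1997).
Geometric ergodicity and hybrid Markov chains.
\emph{Electronic Communications in Probability}, 2:13--25.

\bibitem[Wang and Roy(2018)]{wang2018}
Wang, X. and Roy, V. (2018).
Geometric ergodicity of P\'olya-Gamma Gibbs sampler for Bayesian logistic regression with a flat prior.
\emph{Electronic Journal of Statistics}, 12:3295--3311. arXiv:1802.06248.

\end{thebibliography}

\end{document}
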